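\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fn{\mathfrak n}
\newcommand\cC{\mathscr C}
\newcommand\cO{\mathscr O}
\newcommand\cP{\mathscr P}
\newcommand\cQ{\mathscr Q}
\newcommand\cW{\mathscr W}
\newcommand\cY{\mathscr Y}
\newcommand\bbC{\mathbb C}
\newcommand\bbZ{\mathbb Z}
\newcommand{\uqg}{U_q(\fg)}
\newcommand{\cqg}{\bbC_q[G]}
\newcommand{\uev}{U^{\mathrm{ev}}}
\newcommand{\Hb}{H_{\mathrm b}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
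\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tor}{Tor}

\title[On the bialgebra cohomology of quantized function algebras]
{On the bialgebra cohomology\\ of quantized function algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gerstenhaber--Schack cohomology of the quantized function algebra of a simple, simply connected complex Lie group \(G\) is identified with the cohomology ring of \(G\), for every \(q\) that is not a root of unity and for suitable roots of unity. In the first case this determines all formal deformations of the Hopf algebra and of its tensor category of comodules.
\end{abstract}

\maketitle

\section{Introduction}

Our goal is to compute, in all Lie types, the cohomology that controls the deformations of the standard quantum groups. To do so we adapt the method by which Kr\"ahmer and Tucker-Simmons \cite{KraTuc15} described the Dolbeault complex of a quantized symmetric space.

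Gerstenhaber and Schack attached to every bialgebra \(A\) its \emph{bialgebra cohomology} \(\Hb^\bullet(A)\), with quantum groups as the intended application \cite{GerSch90}. For a Hopf algebra this is the Ext algebra of the trivial Yetter--Drinfeld module \cite{Tai04}, so it depends only on the tensor category of comodules. When that category is semisimple, \(\Hb^\bullet(A)\) is its Davydov--Yetter cohomology \cite{Dav97,Yet98}.

For the undeformed algebra \(\bbC[G]\) one finds \(\Lambda(\fg)^G\), a fact that underlies the deformation theory at \(q=1\) \cite{Dri89,GerSch90,ParWan90}. For the quantum groups themselves, Bichon computed the cohomology of \(\bbC_q[SL_2]\) and \(\bbC_q[PSL_2]\) \cite{Bic13,Bic16}, and Yu and Wang treated quantum groups of \(GL_2\) type \cite{YuWan23}. These computations rest on explicit short resolutions, and to our knowledge no group of higher semisimple rank has been treated.

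A related problem asks for the cohomology of the algebra \(\uqg\). Drupieski showed that it is an exterior algebra when \(q\) is an indeterminate \cite{Dru13}. Cohomology can jump under specialization, however, and for complex values of \(q\) he obtained only partial results.

We identify the two problems with each other and solve both. Let \(G\) be a simple, simply connected complex Lie group with Lie algebra \(\fg\), Cartan subalgebra \(\fh\), exponents \(m_1,\dots,m_r\) and Coxeter number \(h\). Call \(q\in\bbC^\times\) \emph{admissible} if it is not a root of unity, or if its order is odd, larger than \(h\), prime to the order of the center of \(G\), and prime to \(3\) in type \(G_2\).

\begin{thm}
\label{thm:main}
For admissible \(q\) there are isomorphisms of graded algebras
\[
\Hb^\bullet(\cqg)\cong\Ext^\bullet_{\uqg}(\bbC,\bbC)\cong\Lambda(y_1,\dots,y_r),\qquad \deg y_j=2m_j+1.
\]
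\end{thm}

The right-hand side is the singular cohomology ring \(H^\bullet(G;\bbC)\). We leave the remaining roots of unity open. Away from roots of unity the theorem has the following consequences:

\begin{thm}
\label{thm:applications}
Assume that \(q\) is not a root of unity.
\begin{enumerate}[(a)]
\item Every formal deformation of the tensor category of \(\cqg\)-comodules is equivalent to one obtained by replacing \(q\) with some \(q(\hbar)\in q+\hbar\bbC[[\hbar]]\).
\item Every formal deformation of the bialgebra \(\cqg\) is equivalent to the twist of some \(\bbC_{q(\hbar)}[G]\) by a bicharacter \(\exp\theta\) of the weight lattice, where \(\theta\in\hbar\Lambda^2(\fh)[[\hbar]]\).
\item The trivial Yetter--Drinfeld module over \(\cqg\) has projective dimension \(\dim G\). Every Hopf algebra whose comodule category is tensor equivalent to that of \(\cqg\) has global dimension \(\dim G\).
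\end{enumerate}
\end{thm}

Part (a) is a local version, valid in all types, of the classification that Kazhdan and Wenzl gave for \(SL_n\) \cite{KazWen93}. Part (b) says that the multiparameter quantum groups of \cite{Res90} form a versal family.

The idea of \cite{KraTuc15} is that the Dolbeault complex of a quantized flag manifold is the Koszul complex of a quantum Schubert cell in \(\uqg\), and that this cell can be controlled through a filtration whose associated graded algebra is \(q\)-commutative. We apply it to the full flag manifold. There the cell is no longer quadratic, but the Koszul complex of the associated graded algebra still yields the Hodge numbers. We then show that the resulting cohomology ring is generated by Chern classes, and pass from the flag manifold to the group as Borel did in topology \cite{Bor53}. No comparison with \(q=1\) is involved, so no exceptional values of \(q\) arise. At roots of unity, a theorem of Ginzburg and Kumar \cite{GinKum93} takes the place of the flag manifold computation.

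Section~\ref{sec:prelim} collects the standard results that we use. Section~\ref{sec:dolbeault} bounds the cohomology of the quantized flag manifold, and Section~\ref{sec:coinvariants} determines its ring structure. Theorem~\ref{thm:main} is proved in Section~\ref{sec:bialgebra} and illustrated for \(SL_3\) in Section~\ref{sec:example}. Section~\ref{sec:applications} contains the proof of Theorem~\ref{thm:applications}.

\section{Notation and preliminaries}
\label{sec:prelim}

This section fixes notation and states the known facts on which the proofs rely. Our conventions for quantum groups are those of \cite{Jan96}.

\subsection{The coinvariant algebra \(S/I\)}
\label{sec:lie}

Let \(\alpha_1,\dots,\alpha_r\) be the simple roots and \(\omega_1,\dots,\omega_r\) the fundamental weights of \(\fg\), and put \(\rho=\sum_i\omega_i\). We write \(\cQ\subseteq\cP\) for the root and weight lattices, \(\cP^+\) for the set of dominant weights, \(N\) for the number of positive roots, and \(\fn\) for the sum of the positive root spaces. The invariant form on \(\fh^*\) is normalized so that short roots have squared length \(2\). The Weyl group \(W\) has simple reflections \(s_i\) and length function \(\ell\).

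Let \(S=S(\fh^*)\) be the symmetric algebra, and let \(I\) be the ideal generated by the \(W\)-invariants of positive degree. It is generated by a regular sequence with degrees \(m_j+1\), and \(S/I\) has Hilbert series \(\sum_{w\in W}t^{\ell(w)}\). The quadratic invariants form a line, spanned by a nondegenerate form.

The \emph{divided differences} are the operators \(\partial_if=(f-s_if)/\alpha_i\) on \(S\). By \cite{BerGelGel73,Dem73},
\begin{equation}
\label{eq:bgg}
I=\{f\in S\mid(\partial_{i_1}\cdots\partial_{i_n}f)(0)=0\text{ for all }n\geq0\text{ and all }i_1,\dots,i_n\}.
\end{equation}

\subsection{The algebras \(U\) and \(\uev\)}
\label{sec:uqg}

Fix an admissible \(q\), and put \(q_i=q^{(\alpha_i,\alpha_i)/2}\). Note that \(q_i^2\neq1\) and that \(-1\) is not a power of \(q\).

Let \(U=\uqg\) be the Hopf algebra with generators \(E_i,F_i\) and \(K_\lambda\) for \(\lambda\in\cP\) from \cite[\S 4.5]{Jan96}, and set \(K_i=K_{\alpha_i}\). At a root of unity this is the De Concini--Kac form. It is graded by \(\cQ\), and it has the triangular decomposition \(U\cong U^-\otimes U^+\otimes U^0\). Lusztig's automorphisms \(T_i\) preserve the counit \(\varepsilon\), map \(U_\gamma\) to \(U_{s_i\gamma}\), and send \(K_\lambda\) to \(K_{s_i\lambda}\). The adjoint action is \(\ad(a)x=a_{(1)}x\,S(a_{(2)})\), where, in this formula only, \(S\) is the antipode.

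There is a second grading of \(U\), by \(\cP/2\cP\), in which \(E_i,F_i,K_\lambda\) have degrees \(0,\alpha_i,\lambda\). Its degree zero part \(\uev\) is stable under the adjoint action and is generated by the \(E_i\), \(F_iK_i\) and \(K_{2\lambda}\). We have \(U=\bigoplus_{\lambda\in\cP/2\cP}K_\lambda\uev\).

\subsection{The algebras \(\cqg\) and \(\cO\)}
\label{sec:cqg}

Let \(A=\cqg\) be the specialization at \(q\) of Lusztig's integral form of the quantized function algebra. Its category \(\cC\) of comodules is the category of integrable Type~1 modules over the divided power form of \(\uqg\). It is semisimple if \(q\) is not a root of unity. In all our cases it has enough projectives, and \(\Ext^n_\cC(\bbC,\bbC)=0\) for \(n>0\) \cite{AndPolWen91}.

Let \(\cY\) be the category of Yetter--Drinfeld modules over \(A\), that is, the Drinfeld center of \(\cC\). By \cite{Tai04} we have
\[
\Hb^\bullet(A)=\Ext^\bullet_\cY(\bbC,\bbC),
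\]
and we equip this with the Yoneda product.

Once a suitable root of \(q\) is chosen, \(\cC\) is braided. Majid's transmutation then turns \(A\) into an augmented algebra \(\cO\) in \(\cC\), and \(\cY\) is equivalent to the category of \(\cO\)-modules in \(\cC\), with the unit object corresponding to the trivial module. See \cite[\S 7.4]{Maj95} and \cite{BenBroJor18}.

Evaluating one leg of the double braiding gives an equivariant homomorphism of augmented algebras \(\Phi:\cO\to U\). If \(q\) is an indeterminate or is not a root of unity, then \(\cO\) is noetherian and
\begin{equation}
\label{eq:joseph-letzter}
\Phi:\cO\overset{\sim}{\longrightarrow}\bigoplus_{\lambda\in\cP^+}\ad(U)K_{-2\lambda}.
\end{equation}
Here \(K_{-2\lambda}\) is the image of the diagonal matrix coefficient \(o_\lambda\) of an extremal weight vector \cite{Cal93,JosLet94}. For numerical \(q\), see \cite[Chapter~3]{VoiYun20}.

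\subsection{Central subalgebras}
\label{sec:central}

For an augmented algebra \(B\) we abbreviate
\[
H^\bullet(B)=\Ext^\bullet_B(\bbC,\bbC),\qquad H_\bullet(B)=\Tor^B_\bullet(\bbC,\bbC),
\]
so that \(H^n(B)\) is the dual of \(H_n(B)\). The Ext algebra of the unit object in an abelian monoidal category with exact tensor product is graded commutative \cite{Sua04}. In particular, so is \(H^\bullet(U)\).

Suppose that \(B\) is free over a central subalgebra \(Z\), and that \(Z\) is a polynomial ring in finitely many variables, some of which may be inverted. Let \(\overline B=B\otimes_Z\bbC\) and \(V=H^1(Z)\). There is a spectral sequence
\begin{equation}
\label{eq:lhs}
\mathrm E_2^{a,b}=H^a(\overline B)\otimes\Lambda^b(V)\Longrightarrow H^{a+b}(B),
\end{equation}
natural in the pair \((B,Z)\); see \cite[Theorem~XVI.6.1]{CarEil56} and \cite[\S 5]{GinKum93}. It is multiplicative. Indeed, replacing the terms of a free \(\overline B\)-resolution of \(\bbC\) by their Koszul resolutions over \(B\) gives a filtered free \(B\)-resolution \(X\), and \eqref{eq:lhs} is the spectral sequence of the filtered differential graded algebra \(\End_B(X)\). The \emph{transgression} \(c=d_2|_V\) fits into an exact sequence
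\begin{equation}
\label{eq:five-term}
H^1(B)\longrightarrow V\overset{c}{\longrightarrow}H^2(\overline B).
\end{equation}

\begin{lem}
\label{lem:degeneration}
Assume that \(H^\bullet(B)\) is graded commutative and that \(c\) induces an isomorphism \(S(V)/J\cong H^\bullet(\overline B)\), where \(J\) is generated by a regular sequence with degrees \(m_1+1,\dots,m_r+1\). Then \(\mathrm E_\infty\cong\Lambda(J/VJ)\), and \(H^\bullet(B)\) is an exterior algebra on generators of degrees \(2m_j+1\).
\end{lem}

\begin{proof}
As \(d_2\) is a derivation, \(\mathrm E_2\) is the Koszul complex of the \(S(V)\)-algebra \(S(V)/J\). Since \(J\) is generated by a regular sequence,
\[
\mathrm E_3=\Tor^{S(V)}_\bullet(S(V)/J,\bbC)\cong\Lambda(J/VJ),
\]
with generators in the bidegrees \((2m_j,1)\). All higher differentials vanish on these generators for degree reasons, so \(\mathrm E_3=\mathrm E_\infty\). Lifts of the generators to \(H^\bullet(B)\) have odd degree. Hence they define a homomorphism from an exterior algebra, and it is bijective because its associated graded map is.
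\end{proof}

\section{Quantum Schubert cells and Dolbeault cohomology}
\label{sec:dolbeault}

In this section we introduce an algebra \(R\) that plays the role of the de Rham cohomology of the quantized full flag manifold. We bound its dimension by means of the Koszul complex associated to the largest quantum Schubert cell, which is \(U^+\).

\subsection{Weight modules}

On a \(\cQ\)-graded \(U\)-module \(M\), let \(z_\lambda\) be the operator that acts on \(M_\mu\) as \(q^{-(\lambda,\mu)}K_\lambda\). It is \(U\)-linear and natural in \(M\). For a homomorphism \(\sigma:\cP\to\{\pm1\}\), let \(\bbC_\sigma\) be the one-dimensional module in degree zero on which \(K_\lambda\) acts as \(\sigma(\lambda)\).

\begin{lem}
\label{lem:weights}
If \(\sigma\neq1\), then \(\Tor^U_\bullet(\bbC,\bbC_\sigma)=0\). If \(q\) is not a root of unity, then \(H_\bullet(U)\) is concentrated in weight zero.
\end{lem}

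\begin{proof}
On a graded free resolution \(X\) of \(\bbC_\sigma\), the chain map \(z_\lambda\) lifts the scalar \(\sigma(\lambda)\) and is thus homotopic to it. On \((\bbC\otimes_UX)_\gamma\) it acts as \(q^{-(\lambda,\gamma)}\). So there is no homology in weight \(\gamma\) unless \(\sigma(\lambda)=q^{-(\lambda,\gamma)}\) for all \(\lambda\). Both claims follow.
\end{proof}

\begin{conv}
From here to the end of Section~\ref{sec:coinvariants}, \(q\) is not a root of unity.
\end{conv}

\begin{dfn}
A \emph{weight module} is a \(\cQ\)-graded \(U\)-module on which all \(z_\lambda\) act as the identity. We denote the category of weight modules by \(\cW\), and we call
\[
R^\bullet=\Ext^\bullet_\cW(\bbC,\bbC)
\]
the \emph{relative cohomology} of \(U\).
\end{dfn}

The modules \(U\otimes_{U^0}\bbC_\mu\) for \(\mu\in\cQ\) are projective generators of \(\cW\). As \(\cW\) is closed under tensor products, \(R\) is graded commutative.

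\subsection{The Koszul complex}

A reduced expression for the longest element of \(W\) gives an ordering \(\beta_1,\dots,\beta_N\) of the positive roots, and root vectors \(E_{\beta_j}\) whose ordered monomials form a basis of \(U^+\). For \(k<l\), the element
\[
E_{\beta_l}E_{\beta_k}-q^{-(\beta_k,\beta_l)}E_{\beta_k}E_{\beta_l}
\]
is a linear combination of ordered monomials in the \(E_{\beta_j}\) with \(k<j<l\) \cite[Theorem~9.3]{ConPro93}.

As in \cite[\S 4]{KraTuc15}, we filter \(U^+\) by the exponents of these monomials, ordered lexicographically. This filtration goes back to \cite{ConKac90} and was applied to cohomology in \cite{GinKum93}. The algebra \(\gr U^+\) has generators \(x_1,\dots,x_N\) and defining relations \(x_lx_k=q^{-(\beta_k,\beta_l)}x_kx_l\). It is Koszul, and its quadratic dual is a quantum exterior algebra \(\Lambda_q\) on the dual generators \(x_j^*\). Thus \(\gr U^+\otimes\Lambda_q^*\), with the differential
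\[
\eth=\sum_{j=1}^Nx_j\otimes x_j^*,
\]
is a minimal free resolution of \(\bbC\). In particular, \(H_n(\gr U^+)\cong\Lambda^n(\fn)\) as \(\cQ\)-graded spaces.

This leads to the quantum form of Kostant's theorem; compare \cite{HecKol07}. We include the argument, which follows \cite{CasOsb75,Kos61}, as we need it for all \(q\) that are not roots of unity.

\begin{prop}
\label{prop:kostant}
The weights of \(H_n(U^\pm)\) are the \(\pm(\rho-w\rho)\) with \(\ell(w)=n\), each with multiplicity one.
\end{prop}

\begin{proof}
The Chevalley involution reduces the claim to \(U^+\). The weight \(\gamma\) part of the normalized bar complex of \(U^+\) is a finite-dimensional filtered complex, and its associated graded complex is the corresponding one for \(\gr U^+\). Hence
\begin{equation}
\label{eq:koszul-bound}
\dim H_n(U^+)_\gamma\leq\dim\Lambda^n(\fn)_\gamma,
\end{equation}
and the alternating sums over \(n\) of the two sides agree.

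Let \(M(\mu)\in\cW\) be the Verma module of highest weight \(\mu\in\cQ\). Shifting a graded free \(U^+\)-resolution of \(\bbC\) by \(\mu\) and inducing it from \(U^0U^+\) to \(U\) shows that \(\Ext^n_\cW(M(\mu),\bbC)\) is dual to \(H_n(U^+)_{-\mu}\). This vanishes unless \(M(\mu)\) and \(\bbC\) have the same central character. The quantum trace of a finite-dimensional module \(Y\) gives a central element that acts on \(M(\mu)\) as \(\sum_\nu\dim(Y_\nu)q^{-2(\nu,\mu+\rho)}\). Characters separate the \(W\)-orbits in the maximal torus of \(G\), and \(q\) is not a root of unity. So the central characters agree only if \(\mu+\rho\in W\rho\).

Finally, \(\rho-w\rho\) occurs exactly once as a weight of \(\Lambda(\fn)\), namely in degree \(\ell(w)\) \cite{Kos61}. The claim now follows from \eqref{eq:koszul-bound} and the equality of the alternating sums.
\end{proof}

\subsection{The Hodge numbers}

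The next result is the analogue of the Fr\"olicher inequality, with \(H_\bullet(U^-)\) and \(H_\bullet(U^+)\) accounting for the holomorphic and antiholomorphic directions.

\begin{prop}
\label{prop:bound}
We have \(R^n=0\) for odd \(n\), and
\[
\dim R^{2p}\leq\#\{w\in W\mid\ell(w)=p\}.
\]
\end{prop}

\begin{proof}
The bar resolution of \(\bbC\) relative to \(U^0\) is a projective resolution in \(\cW\). So \(R\) is dual to the homology of the complex with terms
\[
C_n=\bbC\otimes_{U^0}\underbrace{U\otimes_{U^0}\cdots\otimes_{U^0}U}_{n}\otimes_{U^0}\bbC\cong\bigl((U^-\otimes U^+)^{\otimes n}\bigr)_0,
\]
where the subscript denotes weight zero. Filter \(U\) by giving \(E_i\) and \(F_i\) degree one and \(K_\lambda\) degree zero. Then
\begin{equation}
\label{eq:gr-u}
\gr U=(U^-\otimes U^+)\rtimes\cP,
\end{equation}
and \(\gr C_\bullet\) is the weight zero part of the bar complex of the algebra \(U^-\otimes U^+\). Its homology is \((H_\bullet(U^-)\otimes H_\bullet(U^+))_0\). By Proposition~\ref{prop:kostant}, this has a basis with one element of bidegree \((\ell(w),\ell(w))\) for each \(w\in W\). The filtration of \(C_\bullet\) is exhaustive and bounded below, so its spectral sequence converges and gives the bound.
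\end{proof}

\section{The relative cohomology is the coinvariant algebra}
\label{sec:coinvariants}

We now come to the main step. We construct a homomorphism \(S\to R\) and show that its kernel is stable under the divided differences. The resulting lower bound for the dimension of its image meets the upper bound in Proposition~\ref{prop:bound}.

\subsection{Chern classes}
\label{sec:chern}

In order to apply Section~\ref{sec:central}, we realize the operators \(z_\lambda\) as central elements of an algebra. Let \(\Fun(\cQ)\) be the algebra of all functions \(\cQ\to\bbC\), and let \(\widetilde U=U\otimes\Fun(\cQ)\), with the cross-relations
\[
fu=u\,f(\,\cdot+\gamma),\qquad u\in U_\gamma,
\]
and the augmentation \(uf\mapsto\varepsilon(u)f(0)\). The elements \(z_\lambda=K_\lambda q^{-(\lambda,\cdot)}\) span a central subalgebra \(Z\cong\bbC[\cP]\), over which \(\widetilde U\) is free.

Every graded \(U\)-module is a \(\widetilde U\)-module. If \(\delta_\mu\in\Fun(\cQ)\) is the characteristic function of \(\mu\), then \(\widetilde U\delta_\mu\) is projective, and it is the free graded \(U\)-module on a generator of degree \(\mu\). Likewise, \(U\otimes_{U^0}\bbC_\mu\) is projective over \(\widetilde U\otimes_Z\bbC\). Using resolutions by these modules and Lemma~\ref{lem:weights}, we obtain algebra isomorphisms
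\begin{equation}
\label{eq:u-tilde}
H^\bullet(\widetilde U)\cong H^\bullet(U),\qquad H^\bullet(\widetilde U\otimes_Z\bbC)\cong R.
\end{equation}

We identify \(\xi\in\fh^*\) with the class in \(H^1(Z)\) of the derivation \(z_\lambda\mapsto(\xi,\lambda)\).

\begin{dfn}
The \emph{Chern class} of \(\xi\in\fh^*\) is its transgression \(c(\xi)\in R^2\). We extend \(c\) to an algebra homomorphism \(c:S\to R\), and we denote its kernel by \(J\).
\end{dfn}

\begin{lem}
\label{lem:chern}
The graded ideal \(J\) is \(W\)-stable and contains no nonzero element of degree at most one.
\end{lem}

\begin{proof}
The automorphism \(T_i\) extends to \(\widetilde U\) by \(f\mapsto f\circ s_i\), and then \(T_i(z_\lambda)=z_{s_i\lambda}\). By naturality of \eqref{eq:lhs}, it induces an automorphism of \(R\) that maps \(c(\xi)\) to \(c(s_i\xi)\). So \(J\) is \(W\)-stable.

A derivation \(U\to\bbC\) kills \(E_i\) and \(F_i\), since \(q_i^2\neq1\). It therefore kills \(K_i-K_i^{-1}\), hence \(K_i\), and hence all \(K_\lambda\). Thus \(H^1(U)=0\), and \(c\) is injective on \(\fh^*\) by \eqref{eq:five-term}.
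\end{proof}

\subsection{Minimal parabolic subalgebras}

Fix \(i\), and let \(L\subseteq U\) be generated by \(E_i\), \(F_i\) and \(U^0\). We write \(\cW_L\) for its category of weight modules, with weights in \(\cQ\) as before. An object of \(\cW_L\) is \emph{locally finite} if it is a sum of finite-dimensional submodules, and it is then semisimple. We put \(x=c(\alpha_i)\).

\begin{lem}
\label{lem:rank-one}
With this notation:
\begin{enumerate}[(a)]
\item The restriction of \(c(\xi)\) to \(L\) vanishes if and only if \((\xi,\alpha_i)=0\).
\item If \(V\in\cW_L\) is locally finite, then \(\Ext^n_{\cW_L}(V,\bbC)=0\) for \(n\neq0,2\), and composition with the restriction of \(x\) is an isomorphism from degree \(0\) to degree \(2\).
\item If \(V\in\cW_L\) is locally finite, then so is \(U\otimes_LV\) as an \(L\)-module.
\end{enumerate}
\end{lem}

\begin{proof}
The construction of Section~\ref{sec:chern} applies to \(L\) and is compatible with restriction. The assignment \(K_\lambda\mapsto(\xi,\lambda)\) extends to a derivation \(L\to\bbC\) exactly when \((\xi,\alpha_i)=0\). So (a) follows from \eqref{eq:five-term}.

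In (b) we may assume that \(V\) is simple. If \(\dim V>1\), then the Casimir element of \(L\) separates \(V\) from \(\bbC\). If \(V\) is one-dimensional and nontrivial, then some central \(K_\lambda\) with \((\lambda,\alpha_i)=0\) does so. In both cases all Ext groups vanish. For \(V=\bbC\), repeat the proof of Proposition~\ref{prop:bound} with \(\bbC[F_i]\) and \(\bbC[E_i]\) in place of \(U^-\) and \(U^+\). This shows that the Ext groups vanish outside degrees \(0\) and \(2\) and are at most one-dimensional. By (a), the restriction of \(x\) is nonzero.

For \(j\neq i\), the quantum Serre relations show that \(\ad(L)E_j\) and \(\ad(L)(F_jK_j)\) are finite-dimensional \cite[\S 4.18]{Jan96}. For any \(U\)-module \(M\), the action map \(U\otimes M\to M\) is \(L\)-linear when \(U\) carries the adjoint action. Hence the sum of the finite-dimensional \(L\)-submodules of \(M\) is stable under \(L\), \(E_j\) and \(F_jK_j\), and so under \(U\). This proves (c).
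\end{proof}

Let \(\cW_i\subseteq\cW\) be the full subcategory of modules that are locally finite over \(L\), and put \(R_i=\Ext^\bullet_{\cW_i}(\bbC,\bbC)\). The inclusion of categories gives an algebra homomorphism \(R_i\to R\). The following result corresponds to the Leray--Hirsch theorem for the \(\bbC\mathbb P^1\)-bundle defined by a minimal parabolic subgroup.

\begin{prop}
\label{prop:leray-hirsch}
The map
\[
R_i\oplus R_i\to R,\qquad(a,b)\mapsto a+xb,
\]
is bijective. The subalgebra \(R_i\subseteq R\) contains \(c(\xi)\) for all \(\xi\in\alpha_i^\perp\).
\end{prop}

\begin{proof}
By Lemma~\ref{lem:rank-one}(c) and semisimplicity, the modules \(U\otimes_LV\) with \(V\) locally finite are projective objects of \(\cW_i\), and every object is a quotient of one of them. Choose a resolution \(X_\bullet\to\bbC\) with terms \(X_p=U\otimes_LV_p\) of this form. By the PBW theorem \(U\) is free over \(L\), so
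\[
\Ext^\bullet_\cW(X_p,\bbC)\cong\Ext^\bullet_{\cW_L}(V_p,\bbC),
\]
compatibly with composition with \(x\).

Let \(\bbC\to Y^\bullet\) be an injective resolution in \(\cW\), and represent \(x\) by a cocycle \(\bbC\to Y^2\). These two maps give a morphism of first quadrant double complexes
\[
\Hom_\cW(X_\bullet,\bbC\oplus\bbC[-2])\longrightarrow\Hom_\cW(X_\bullet,Y^\bullet).
\]
By Lemma~\ref{lem:rank-one}(b) it is a quasi-isomorphism for each fixed \(p\), and hence on the total complexes. This is the first claim.

In particular, \(R^2=R_i^2\oplus\bbC x\). Exact sequences in \(\cW_i\) split over \(L\), so \(R_i^2\) restricts to zero on \(L\), while \(x\) does not. Thus \(R_i^2\) is the kernel of the restriction map on \(R^2\), and the second claim follows from Lemma~\ref{lem:rank-one}(a).
\end{proof}

\subsection{The ring structure}

We can now identify \(R\).

\begin{thm}
\label{thm:borel}
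The Chern classes induce an isomorphism \(S/I\cong R\).
\end{thm}

\begin{proof}
Let \(f\in J\). As \(J\) is \(W\)-stable, we have \(c(\alpha_i)c(\partial_if)=c(f-s_if)=0\). Multiplication by \(c(\alpha_i)\) is injective on \(R_i\) by Proposition~\ref{prop:leray-hirsch}. Therefore
\begin{equation}
\label{eq:divide}
f\in J\text{ and }c(\partial_if)\in R_i\quad\Longrightarrow\quad\partial_if\in J.
\end{equation}

We first apply this in degree two. Since \(I\) contains a quadratic element, Proposition~\ref{prop:bound} gives \(\dim R^4<\dim S^2(\fh^*)\). So \(J\) contains a quadratic element \(f_0\neq0\). For each \(i\), the linear element \(\partial_if_0\) is \(s_i\)-invariant, so it lies in \(\alpha_i^\perp\) and its Chern class lies in \(R_i\). Then \eqref{eq:divide} and Lemma~\ref{lem:chern} give \(\partial_if_0=0\). Thus \(f_0\) is \(W\)-invariant, and hence nondegenerate.

It follows that \(\alpha_i^2\in\bbC f_0+S^2(\alpha_i^\perp)\), and so \(c(\alpha_i^2)\in R_i\). The algebra of \(s_i\)-invariants in \(S\) is generated by \(\alpha_i^\perp\) and \(\alpha_i^2\), so \(c\) maps all of it into \(R_i\). The second hypothesis in \eqref{eq:divide} is therefore always satisfied, and \(J\) is stable under all \(\partial_i\).

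Elements of \(J\) have no constant term, so \eqref{eq:bgg} gives \(J\subseteq I\). Together with Proposition~\ref{prop:bound}, this yields
\[
|W|=\dim S/I\leq\dim S/J\leq\dim R\leq|W|.
\]
Hence \(J=I\) and \(c\) is surjective.
\end{proof}

\section{The cohomology of \(\uqg\) and of \(\cqg\)}
\label{sec:bialgebra}

Here we prove Theorem~\ref{thm:main}. We first compute \(H^\bullet(U)\), and then transfer the result to Yetter--Drinfeld modules by localizing \(\cO\). The parameter \(q\) is again any admissible one.

\subsection{The algebra \(H^\bullet(U)\)}

At roots of unity, the argument below parallels the relation between ordinary and restricted Lie algebra cohomology in \cite{FriPar86}.

\begin{prop}
\label{prop:cohomology-of-u}
The algebra \(H^\bullet(U)\) is an exterior algebra on generators of degrees \(2m_j+1\), and \(H_\bullet(U)\) is concentrated in weight zero.
\end{prop}

\begin{proof}
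If \(q\) is not a root of unity, then by \eqref{eq:u-tilde} and Theorem~\ref{thm:borel} we can apply Lemma~\ref{lem:degeneration} to the pair \((\widetilde U,Z)\). The claim about weights is part of Lemma~\ref{lem:weights}.

Now let \(q\) have finite order \(e\). The elements \(E_\beta^e\), \(F_\beta^e\) and \(K_{\omega_i}^{\pm e}\) generate a central subalgebra \(Z_0\) as in Section~\ref{sec:central}, with \(\dim\fg\) variables, and \(U\) is free over \(Z_0\) \cite{ConKac90,ConPro93}. Since \(e\) is prime to \(|\cP/\cQ|\), the quotient \(u=U\otimes_{Z_0}\bbC\) is the usual small quantum group.

By the main theorem of \cite{GinKum93}, \(H^\bullet(u)\) is the coordinate ring of the nilpotent cone of \(\fg\), with the linear functions in degree two and with all weights multiplied by \(e\). By \cite{Kos63}, this ring is the quotient of \(S(\fg^*)\) by a regular sequence of \(G\)-invariants with degrees \(m_j+1\).

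We have \(H^1(U)=0\) as in the proof of Lemma~\ref{lem:chern}, so the transgression \(H^1(Z_0)\to H^2(u)\) is injective. Both spaces have dimension \(\dim\fg\), so it is bijective, and Lemma~\ref{lem:degeneration} applies to \((U,Z_0)\). The spectral sequence is equivariant for the torus that defines the \(\cQ\)-grading. This torus fixes the \(G\)-invariants, so it acts trivially on \(\mathrm E_\infty\). Hence zero is the only weight.
\end{proof}

\subsection{A localization of \(\cO\)}

The next result is known in various forms, starting with \cite{JosLet94}.

\begin{lem}
\label{lem:localization}
The elements \(o_\lambda\in\cO\) are normal and satisfy \(\varepsilon(o_\lambda)=1\). The localization of \(\cO\) at these elements is isomorphic to \(\uev\) as a \(\cQ\)-graded augmented algebra.
\end{lem}

\begin{proof}
Suppose first that \(q\) is an indeterminate or is not a root of unity. By \eqref{eq:joseph-letzter}, \(\cO\) is a \(\cQ\)-graded subalgebra of \(\uev\), so the elements \(o_\lambda=K_{-2\lambda}\) are normal in it. It contains
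\begin{equation}
\label{eq:generators}
\begin{split}
\ad(E_i)K_{-2\omega_i}&=(1-q_i^{-2})E_iK_{-2\omega_i},\\
\ad(F_i)K_{-2\omega_i}&=(1-q_i^{2})F_iK_iK_{-2\omega_i}.
\end{split}
\end{equation}
Hence the localization contains all generators of \(\uev\).

For a root of unity, let \(t\) be an indeterminate, put \(n=|\cP/\cQ|\), and let \(D\) be the local ring of \(\bbC[t^{1/n}]\) at the chosen root of \(q\). Let \(\cO_D\) be the transmutation of Lusztig's form over \(D\), and let \(U_D\) be the De Concini--Kac form over \(D\). These are torsion-free and specialize to \(\cO\) and \(U\).

The quasi-\(R\)-matrix is a product of series whose terms are \(D\)-multiples of \(F_\beta^k\otimes E_\beta^k/[k]_\beta!\) \cite[Chapter~8]{Jan96}. In the definition of \(\Phi\), one leg is evaluated in a lattice that is stable under divided powers, and this absorbs the denominators. So \(\Phi\) maps \(\cO_D\) into \(\uev_D\), and it is injective by the first case. The scalars in \eqref{eq:generators} are units of \(D\), so \(\uev_D\) is the localization of \(\cO_D\) at the normal elements \(o_\lambda\). Localization commutes with specialization, and the claim follows.
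\end{proof}

\subsection{Yetter--Drinfeld modules}

It remains to compare \(H^\bullet(U)\) with \(\Hb^\bullet(A)\).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The exact restriction and forgetful functors give algebra homomorphisms
\[
H^\bullet(U)\longrightarrow H^\bullet(\uev)\longrightarrow H^\bullet(\cO)\longleftarrow\Ext^\bullet_\cY(\bbC,\bbC).
\]
By Proposition~\ref{prop:cohomology-of-u}, it suffices to show that all three are bijective.

The algebra \(U\) is free over \(\uev\), and \(U\otimes_{\uev}\bbC\cong\bigoplus_\sigma\bbC_\sigma\). So Lemma~\ref{lem:weights} shows that \(H_\bullet(\uev)\to H_\bullet(U)\) is bijective. By Lemma~\ref{lem:localization}, \(\uev\) is flat over \(\cO\) and \(\uev\otimes_\cO\bbC\cong\bbC\). So \(H_\bullet(\cO)\to H_\bullet(\uev)\) is bijective as well. This settles the first two maps, and it shows that \(H_\bullet(\cO)\) is concentrated in weight zero.

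For the third map, choose a projective resolution \(X_\bullet\) of \(\bbC\) in \(\cY\) with terms \(\cO\otimes V_n\), where the \(V_n\) are projective in \(\cC\). It is also a free resolution over \(\cO\). Thus \(V_\bullet=\bbC\otimes_\cO X_\bullet\) is a complex of projectives in \(\cC\) with homology \(H_\bullet(\cO)\), and the third map is induced by the inclusion
\[
\Hom_\cC(V_\bullet,\bbC)\subseteq\Hom_\bbC(V_\bullet,\bbC).
\]
An object of \(\cC\) whose only weight is zero is a direct sum of copies of \(\bbC\). Hence \(\Ext^a_\cC(H_n(\cO),\bbC)=0\) for \(a>0\). The hypercohomology spectral sequence now gives
\[
\Ext^n_\cY(\bbC,\bbC)\cong\Hom_\cC(H_n(\cO),\bbC)=\Hom_\bbC(H_n(\cO),\bbC)=H^n(\cO).\qedhere
\]
\end{proof}

\begin{rem}
For transcendental \(q\), the description of \(H^\bullet(U)\) is Drupieski's theorem \cite{Dru13}. In that case the ring \(R\) can also be approached through the comparison of the quantum and classical categories \(\mathcal O\) in \cite{AndMaz15}. Neither result is used above.
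\end{rem}

\section{An example: \(SL_3\)}
\label{sec:example}

We spell out the computation in the first case not covered by \cite{Bic13}, with \(q\) not a root of unity.

\subsection{The Koszul complex}

The weights of \(\Lambda^n(\fn)\) for \(n=0,1,2,3\) are
\[
0;\qquad\alpha_1,\ \alpha_2,\ \alpha_1+\alpha_2;\qquad\alpha_1+\alpha_2,\ 2\alpha_1+\alpha_2,\ \alpha_1+2\alpha_2;\qquad2\alpha_1+2\alpha_2.
\]
Only \(\alpha_1+\alpha_2\) is not of the form \(\rho-w\rho\). Its two occurrences cancel in the passage from \(\gr U^+\) to \(U^+\), because the corresponding root vector is a \(q\)-commutator of \(E_1\) and \(E_2\). So \(R^0,R^2,R^4,R^6\) have dimensions \(1,2,2,1\).

\subsection{The cohomology rings}

Writing \(a=c(\omega_1)\) and \(b=c(\omega_2)\), we have
\[
R=\bbC[a,b]/(a^2-ab+b^2,\ a^2b-ab^2).
\]
The cohomology of \(R\otimes\Lambda(\fh^*)\) is generated by the classes of
\[
y_1=(a-b)\otimes\omega_1+b\otimes\omega_2,\qquad y_2=ab\otimes(\omega_1-\omega_2).
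\]
Thus \(\Hb^n(\bbC_q[SL_3])\) is one-dimensional for \(n=0,3,5,8\) and is zero otherwise.

\section{Applications}
\label{sec:applications}

In this last section we return to the deformation problems for which the cohomology was introduced, and we prove Theorem~\ref{thm:applications}. Throughout, \(q\) is not a root of unity. Exactly one exponent of \(\fg\) equals \(1\), so Theorem~\ref{thm:main} gives
\begin{equation}
\label{eq:low-degrees}
\Hb^2(A)=0,\qquad\dim\Hb^3(A)=1.
\end{equation}

We will use the following standard principle twice. If a family with a smooth parameter space realizes every class of first-order deformations, then it realizes every formal deformation up to equivalence. Indeed, suppose that a deformation agrees with a member of the family modulo \(\hbar^n\). The difference in order \(n\) is a cocycle. Its class is removed by changing the parameters in order \(n\), and the remaining coboundary by an equivalence that is the identity modulo \(\hbar^n\).

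\subsection{Deformations of the tensor category}

The cohomology \(\Hb^\bullet(A)\) is that of the Gerstenhaber--Schack bicomplex
\[
C^{m,n}=\Hom_\bbC(A^{\otimes m},A^{\otimes n}),\qquad m,n\geq0.
\]
Since \(A\) is cosemisimple, the cohomology of \(C^{m,\bullet}\) is concentrated in degree zero, where it consists of the natural endomorphisms of the \(m\)-fold tensor product on \(\cC\). So \(\Hb^\bullet(A)\) is the Davydov--Yetter cohomology of \(\cC\), and \(\Hb^3(A)\) classifies the first-order deformations of the associativity constraint \cite{Dav97,Yet98}.

\begin{proof}[Proof of Theorem~\ref{thm:applications}(a)]
By \eqref{eq:low-degrees}, it suffices to show that varying \(q\) is nontrivial to first order. For a simple object \(V\) and an isomorphism \(\phi:V\to V^{**}\), the product of the categorical traces of \(\phi\) and \((\phi^{-1})^*\) is independent of \(\phi\) and is preserved by tensor equivalences. It equals \((\dim_qV)^2\). So we only need a simple object whose quantum dimension has nonzero logarithmic derivative at \(q\).

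If \(V\) has highest weight \((n-1)\rho\), then Weyl's formula gives
\[
q\frac{d}{dq}\log\dim_qV=ng(q^n)-g(q),\qquad
g(t)=\sum_{\beta>0}(\rho,\beta)\frac{t^{2(\rho,\beta)}+1}{t^{2(\rho,\beta)}-1}.
\]
If this vanished for all \(n\geq1\), then \(g(q^n)\) would tend to zero. But for \(|q|\neq1\) it tends to \(\pm\sum_{\beta>0}(\rho,\beta)\), and for \(|q|=1\) it is unbounded, since the powers of \(q\) accumulate at the pole \(t=1\) of \(g\).
\end{proof}

\subsection{Deformations of the bialgebra}

Let \(T\subseteq G\) be the maximal torus. We need the cohomology of \(A\) as an augmented algebra.

\begin{lem}
\label{lem:cohomology-of-a}
The restriction map \(A\to\bbC[T]\) induces an isomorphism \(\Lambda(\fh)\cong H^\bullet(A)\).
\end{lem}

\begin{proof}
The diagonal matrix coefficients \(a_\lambda\) of the highest weight vectors form an Ore set in \(A\), and \(\varepsilon(a_\lambda)=1\). So the localization \(A'\) has \(H_\bullet(A')=H_\bullet(A)\).

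The standard embedding of \(A'\) into the tensor product of the two quantized Borel subalgebras \cite{ConLyu94}, \cite[\S 9.2]{Jos95} shows that \(A'\) is graded by the nonnegative integer combinations of simple roots. The part of degree zero is \(\bbC[T]\), the projection onto it extends the restriction map, and conjugation by \(a_\lambda\) acts in degree \(\gamma\) as \(q^{\pm(\lambda,\gamma)}\), with a sign that depends only on conventions.

Inner automorphisms act trivially on \(H_\bullet(A')\), so this homology lies in degree \(\gamma=0\). In that degree the bar complex of \(A'\) is the bar complex of \(\bbC[T]\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:applications}(b)]
First-order deformations of the bialgebra \(A\) are classified by the cohomology \(\mathrm{Def}(A)\), in total degree three, of the subcomplex of \(C^{\bullet,\bullet}\) with \(m,n\geq1\) \cite{GerSch90}. The quotient complex consists of the two edges. The edge \(n=0\) computes \(H^\bullet(A)\), and the edge \(m=0\) is acyclic in positive degrees by cosemisimplicity. So \eqref{eq:low-degrees} and Lemma~\ref{lem:cohomology-of-a} give an exact sequence
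\[
0\longrightarrow\Lambda^2(\fh)\longrightarrow\mathrm{Def}(A)\longrightarrow\Hb^3(A)\cong\bbC.
\]
Up to sign, the first map sends a cocycle \(\theta\) to the deformation
\[
a\otimes b\longmapsto\theta(a_{(1)},b_{(1)})a_{(2)}b_{(2)}-a_{(1)}b_{(1)}\theta(a_{(2)},b_{(2)})
\]
of the product, which is the first-order twist by \(\theta\).

Twisting does not change the tensor category of comodules, whereas varying \(q\) does, by the proof of (a). Hence the variation of \(q\) spans a complement to \(\Lambda^2(\fh)\) in \(\mathrm{Def}(A)\). The family with parameters \(q\) and \(\theta\) thus realizes all first-order deformations.
\end{proof}

\subsection{Homological dimension}

The last part of Theorem~\ref{thm:applications} answers, for these quantum groups, Bichon's question whether the global dimension of a Hopf algebra is determined by its tensor category of comodules \cite{Bic16}.

\begin{proof}[Proof of Theorem~\ref{thm:applications}(c)]
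Put \(d=\dim G=2N+r\). By \eqref{eq:koszul-bound}, the connected graded algebra \(U^-\otimes U^+\) has global dimension at most \(2N\). So \(\gr U\) in \eqref{eq:gr-u}, and hence \(U\), has global dimension at most \(d\) \cite[\S\S 7.5, 7.6]{McCRob87}. As \(U\) is flat over \(\cO\), we get
\[
\Tor^\cO_n(M,\bbC)\cong\Tor^U_n(M\otimes_\cO U,\bbC)=0
\]
for \(n>d\) and every right \(\cO\)-module \(M\).

Since \(\cO\) is noetherian, \(\bbC\) has a resolution in \(\cY\) by modules \(\cO\otimes V_n\) with \(V_n\) finite-dimensional. Its \(d\)th syzygy \(\Omega\) is finitely presented and flat over \(\cO\), and therefore projective over \(\cO\). For \(M\in\cY\), a finite presentation of \(\Omega\) in \(\cY\) makes \(\Hom_\cO(\Omega,M)\) an object of \(\cC\), naturally in \(M\), whose invariants are \(\Hom_\cY(\Omega,M)\). As \(\cC\) is semisimple, \(\Omega\) is projective in \(\cY\). So \(\bbC\) has projective dimension at most \(d\) in \(\cY\). Equality holds because \(y_1\cdots y_r\) is a nonzero class of degree \(\sum_j(2m_j+1)=d\).

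A Hopf algebra whose comodule category is tensor equivalent to \(\cC\) is cosemisimple, and its category of Yetter--Drinfeld modules is tensor equivalent to \(\cY\). For a cosemisimple Hopf algebra, the global dimension equals the projective dimension of the trivial Yetter--Drinfeld module whenever the latter is finite \cite{Bic22}. This gives the second claim.
\end{proof}

\end{document}
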